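\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\alp}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}

\title[Sparse Nonnegative Polynomials and Sums of Squares]
{Almost All Sparse Nonnegative Polynomials Are Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare nonnegative polynomials and sums of squares when the numbers of variables and terms are fixed and the degree grows. For every $\eps>0$ and almost every support, each nonnegative polynomial becomes a sum of squares once its monomial squares are multiplied by $1+\eps$. Hence, the volume ratio of the two cones tends to one. Moreover, the basic sums of squares relaxation computes the infimum of a random sparse polynomial exactly, with probability tending to one.

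We also answer questions of Reznick and of Iliman and de Wolff on the asymptotics of mediated sets. The maximal mediated set of a simplex of large lattice width contains almost all of its lattice points. Nevertheless, a large random $n$-simplex is an $H$-simplex only with probability $n^{-(1+o(1))n^2}$.
\end{abstract}

\maketitle

\section{Introduction}

Sums of squares are the standard certificate for nonnegativity of real polynomials, and it is a basic problem to understand how much they miss. Hilbert \cite{Hilbert} showed that they miss nothing only for univariate polynomials, quadratics and bivariate quartics. Blekherman \cite{Blekherman} showed that they miss almost everything if the degree is fixed and at least four and the number of variables grows. In this paper we study the regime of \emph{sparse} polynomials: the number $n$ of variables and the number $t$ of terms are arbitrary but fixed, and the degree grows. For a finite set $A\subset\N^n$ we denote by $P_A$ and $\Sigma_A$ the cones of nonnegative polynomials and of sums of squares of the form
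\[
 f \ = \ \sum_{\alp\in A}c_\alp\x^\alp \ \in \ \R[x_1,\dots,x_n].
\]

The first nontrivial case, $t=n+2$, was treated by Iliman and de Wolff \cite{IdW}, building on work of Reznick \cite{Reznick}. Here $A$ consists of the vertices of an even simplex $\Delta$ and an interior point $y$. Apart from sums of monomial squares, a nonnegative polynomial supported on this circuit is a sum of squares if and only if $y$ lies in the \emph{maximal mediated set} $\Delta^*$ \cite[Theorem 5.2]{IdW}. One calls $\Delta$ an \emph{$H$-simplex} if $\Delta^*=\Delta\cap\Z^n$. This is known to hold for triangles with enough even boundary points, and for sufficiently large integer dilates of a simplex, see \cite[Corollaries 5.10 and 5.12]{IdW} and \cite{PowersReznick}. Renewing questions of Reznick, Iliman and de Wolff ask in \cite[Section 9]{IdW} how $\Delta^*$ behaves asymptotically and how likely a simplex is to be an $H$-simplex for $n>2$. Hartzer, R\"ohrig, de Wolff and Y\"ur\"uk \cite{HRdWY} studied these questions by large scale computations. The underlying problem is to decide \emph{how likely a nonnegative sparse polynomial is to be a sum of squares}. We solve it for every number of variables and terms.

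By a \emph{random support} we mean a set $A$ of $t$ points drawn independently and uniformly from $\{0,\dots,2D-1\}^n$. We write $f_+$ for the sum of those terms of $f$ which are monomial squares, i.e., which have an even exponent and a positive coefficient. Our main result says that Hilbert's equality holds on almost every support, up to an arbitrarily small relative change of the coefficients.

\begin{thm}\label{Thm:Main}
Fix $n$, $t$ and $\eps>0$. With probability tending to one as $D\to\infty$, a random support $A$ has the following property:
\[
 f+\eps f_+\in\Sigma_A\quad\text{for every } f\in P_A.
\]
Consequently, if $\mathbb B$ is the Euclidean unit ball in the linear span of $P_A$, then the ratio $\vol(\Sigma_A\cap\mathbb B)/\vol(P_A\cap\mathbb B)$ tends to one in probability.
\end{thm}

The certificate has no denominator, and the perturbation adds no term. This distinguishes the theorem from density results such as \cite{LasserreNetzer}, which add terms of high degree. It is uniform in $f$, however different the sizes of the coefficients are. In general one cannot take $\eps=0$, see Proposition \ref{Prop:Necessary}.

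Polynomial optimization concerns the boundary of $P_A$, where no perturbation is allowed. Let $f^*=\inf_{\R^n}f$ and $f^*_{sos}=\sup\{r: f-r\text{ is a sum of squares}\}$.

\begin{thm}\label{Thm:Exact}
Fix $n$ and $t$. Let $f$ have a random support, and let its coefficient vector be drawn, independently of the support, from a fixed distribution with a density on $\R^t$. Then $f^*_{sos}=f^*$ with probability tending to one as $D\to\infty$.
\end{thm}

For Gaussian coefficients, say, the event $f^*>-\infty$ has probability bounded away from zero, so the conclusion also holds conditionally on it. For dense random polynomials of small degree, frequent exactness was observed experimentally by Parrilo and Sturmfels \cite{ParriloSturmfels}.

Both theorems rest on a deterministic statement about $\Delta^*$. It applies to simplices that are not dilates, and whose proper faces may contain no lattice points except the vertices.

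\begin{thm}\label{Thm:Width}
There is a constant $C_n$ such that the following holds for every even $n$-simplex $\Delta\subset\R^n$ of lattice width $w$. Every lattice point whose barycentric coordinates are all at least $C_n/w$ lies in $\Delta^*$, and
$|\Delta^*|\geq(1-C_n/w)\,|\Delta\cap\Z^n|$.
\end{thm}

One might now expect that almost every simplex is an $H$-simplex. This is far from true. Let $S=\conv\{0,v_1,\dots,v_n\}$, where the $v_i$ are independent and uniform in $\{0,\dots,D-1\}^n$. Let $p_n(D)$ be the probability that $2S$ is an $n$-dimensional $H$-simplex.

\begin{thm}\label{Thm:Probability}
There is an absolute constant $C$ such that for all $n\geq4$
\[
 \Big(\frac1n\Big)^{n^2} \ \leq \ \liminf_{D\to\infty}p_n(D) \ \leq \ \limsup_{D\to\infty}p_n(D) \ \leq \ \min\Big\{\frac1{10},\ \Big(\frac{C\log n}{n}\Big)^{n^2}\Big\}.
\]
\end{thm}

The lower bound only counts the dilates from \cite[Corollary 5.12]{IdW}. On a logarithmic scale, they account for the whole probability.

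\medskip

\textbf{Further contributions.} $\mathbf 1$. Theorem \ref{Thm:Main} follows from the deterministic Theorem \ref{Thm:Spread}, which also applies to power substitutions. If the exponents of a nonnegative $f$ are in general position and $g=f+\eps f_+$, then $g(x_1^D,\dots,x_n^D)$ is a sum of squares for all large odd $D$. For exact power substitutions, which do not always suffice, see \cite{BKT,PowersReznick}.

$\mathbf 2$. The bounds of Theorem \ref{Thm:Probability} also hold for the probability that $S$ is normal. See \cite{Gubeladze,Morales} for normality in other random models.

\medskip

Section \ref{Sec:Prelim} collects the results which we quote. In Section \ref{Sec:Flatness} we construct large mediated sets. In Section \ref{Sec:SOS} we use them to show that functionals which are nonnegative on squares converge, after rescaling the exponents, to Laplace transforms of measures. This yields Theorem \ref{Thm:Main}. Sections \ref{Sec:Exact} and \ref{Sec:Probability} contain the proofs of Theorems \ref{Thm:Exact} and \ref{Thm:Probability}, and Section \ref{Sec:Outlook} lists what remains open.

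\section{Preliminaries}\label{Sec:Prelim}

\subsection{Sums of Squares and Positive Functions}
A lattice point is \emph{even} if it lies in $(2\Z)^n$, and a polytope is even if its vertices are. The terms of a nonnegative polynomial at the vertices of its Newton polytope are monomial squares.

Let $Q$ be an even polytope. We call $\ell:Q\cap\Z^n\to\R$ \emph{positive} if the matrix $(\ell(\beta+\beta'))$, indexed by $\beta,\beta'\in\frac12Q\cap\Z^n$, is positive semidefinite. We put $\ell(\sum c_\alp\x^\alp)=\sum c_\alp\ell(\alp)$. If a sum of squares is supported in $Q$, then the squared polynomials are supported in $\frac12Q$ \cite{ReznickExtremal}. Since sums of squares form a closed cone, a polynomial $f$ supported in $Q$ is a sum of squares if and only if $\ell(f)\geq0$ for all positive $\ell$.

If $\ell$ is positive, $\lam$ is an affine function and $s\geq0$, then
\begin{equation}\label{Equ:Schur}
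 e^{\lam}\ell\quad\text{and}\quad e^{s\ell+\lam}\quad\text{are positive.}
\end{equation}
Indeed, $e^\lam$ defines a positive semidefinite matrix of rank one, and entrywise products of positive semidefinite matrices are positive semidefinite.

\subsection{Mediated Sets}
Let $\Delta$ be an even simplex with vertices $\alp(0),\dots,\alp(n)$. A set $L\subseteq\Delta\cap\Z^n$ containing the vertices is \emph{mediated} if each of its other points is the midpoint of two distinct even points of $L$. The union of all mediated sets is $\Delta^*$. Reznick \cite{Reznick} proved that if $y\in\Delta^*$ has barycentric coordinates $p_0,\dots,p_n$, then $\sum p_j\x^{\alp(j)}-\x^y$ is a sum of squares. Hence,
\begin{equation}\label{Equ:Reznick}
 \ell(y) \ \leq \ \max_j\ell(\alp(j))\qquad\text{for all } y\in\Delta^*\text{ and all positive }\ell.
\end{equation}
The related link between positive functions and discrete midpoint convexity is studied in \cite{BRSVY}.

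\subsection{Laplace Transforms}
\begin{thm}[Widder \cite{Widder}, Devinatz \cite{Devinatz}]\label{Thm:Widder}
Let $U\subseteq\R^n$ be open and convex, and let $\psi:U\to\R$ be continuous. Assume that all matrices $\big(\psi(\frac12(b_k+b_l))\big)_{k,l}$ with $b_1,\dots,b_m\in U$ are positive semidefinite. Then $\psi(b)=\int e^{\ip bw}d\mu(w)$ on $U$ for a unique positive measure $\mu$ on $\R^n$.
\end{thm}

This is often stated for open boxes. The form above follows, since the measures of overlapping boxes agree by uniqueness.

\subsection{Spread Supports}\label{SubSec:Spread}
Points of $\R^n$ are \emph{in general position} if any $n+1$ or fewer of them are affinely independent.

\begin{defn}
A sequence of supports $A_D=\{\alp_D(1),\dots,\alp_D(t)\}\subset\N^n$, indexed by infinitely many integers $D$, is \emph{spread} if the limits $a(i)=\lim\alp_D(i)/D$ exist and are in general position.
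\end{defn}

We usually omit the index $D$. Random supports can be realized for all $D$ at once by
\begin{equation}\label{Equ:Coupling}
 \alp_D(i) \ = \ 2\lfloor DU_i\rfloor+\kappa_i,
\end{equation}
where the $U_i\in[0,1]^n$ and $\kappa_i\in\{0,1\}^n$ are independent and uniform. This sequence has constant parities. Almost surely it is spread, even after adding the origin. Thus, a property that almost surely holds for all large $D$ along \eqref{Equ:Coupling} has probability tending to one.

Let $X=\{\pm1\}^n\times\R^n$. For $(\sigma,w)\in X$, the monomial $\x^{\alp}$ takes the value $\sigma^{\alp}e^{\ip{\alp/D}{w}}$ at the point with coordinates $\sigma_je^{w_j/D}$. In this way polynomials on spread supports converge to exponential sums on $X$.

\section{A Flatness Theorem for Mediated Sets}\label{Sec:Flatness}

In this section we identify a point with its vector $p=(p_0,\dots,p_n)$ of barycentric coordinates with respect to $\Delta$. Let $\rho=\rho(\Delta)$ be the least number such that for every point $p$ there is an even lattice point $q$ with $\max_i|p_i-q_i|\leq\rho$.

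\begin{thm}\label{Thm:Flatness}
If $y\in\Delta\cap\Z^n$ satisfies $\min_iy_i\geq2000\,n^2\rho$, then $y\in\Delta^*$.
\end{thm}

The idea is to bend the facets of $\Delta$ slightly inwards. A step tangent to a bent facet moves into the enclosed region in both directions, which leaves room for rounding to the lattice. Near a corner we use the vertex of $\Delta$ instead.

\begin{proof}
Put $\delta=50n^2\rho$ and $s=1/(5n)$. The hypothesis reads $y_i\geq40\delta$, so $(n+1)\delta\leq1/40$. With $|\cdot|$ the Euclidean norm on $\R^{n+1}$, define
\[
 g(p)=\delta(2-|p|^2),\qquad \Omega=\{p\in\Delta: p_i\geq g(p)\text{ for all } i\}.
\]
On $\Delta$ we have $\delta\leq g\leq2\delta$, hence $y\in\Omega$. We show that $\Omega\cap\Z^n$ together with the vertices of $\Delta$ is mediated. Let $p\in\Omega\cap\Z^n$, and assume $p_0\geq p_1\geq\dots\geq p_n$.

If $p_0\geq3/5$, then $p$ is the midpoint of $\alp(0)$ and the even point $2p-\alp(0)$. All coordinates of the latter are at least $2\delta$, so it lies in $\Omega$.

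Now let $p_0<3/5$, so that $p_1\geq2s$. Define
\[
 u=(s-n\tau,\,-s+\tau,\,\tau,\dots,\tau),\qquad
 \tau=-\frac{2\delta s(p_0-p_1)}{1+2\delta(1-(n+1)p_0)}.
\]
The coordinates of $u$ sum to zero, and $\tau=-2\delta\ip pu$. Furthermore, $-2\delta s\leq\tau\leq0$. It follows that $n|\tau|\leq s/20$ and $2s^2\leq|u|^2\leq3s^2$. We obtain
\[
 g(p\pm u) \ = \ g(p)\pm\tau-\delta|u|^2 \ \geq \ \delta(1-2s-3s^2) \ > \ 0.
\]
For $i\geq2$ this gives
\[
 (p\pm u)_i-g(p\pm u) \ = \ p_i-g(p)+\delta|u|^2 \ \geq \ 2\delta s^2 \ = \ 4\rho.
\]
For $i\in\{0,1\}$ the left hand side is at least $2s-\frac{21}{20}s-2\delta\geq\frac7{10}s\geq4\rho$.

Choose an even point $q$ whose coordinates differ from those of $p+u$ by at most $\rho$. Then $q'=2p-q$ is even and equally close to $p-u$. We have $q\neq q'$, since $u_0>\rho$. The four points $q$, $q'$ and $p\pm u$ lie in $\Delta$. Within $\Delta$, changing each coordinate by at most $\rho$ changes $g$ by at most $2\delta\rho\leq\rho$. Therefore $q,q'\in\Omega$.
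\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Width}]
The unit ball of the barycentric maximum norm contains $\Delta-\Delta$, so it has lattice width at least $w$. By the flatness theorem \cite{KannanLovasz}, the product of the covering radius and the lattice width of a convex body is bounded in terms of $n$. Hence $\rho=O_n(1/w)$, and the first claim follows from Theorem \ref{Thm:Flatness}.

Put $\eta=2000n^2\rho$. For the second claim we may assume that $w$ is large. Tile $\R^n$ by the translates of a fundamental domain of $\Z^n$ contained in the ball of radius $\rho$. The tiles of the lattice points of $\Delta$ lie in $\{\min p_i\geq-\rho\}$. The tiles of the lattice points with $\min p_i\geq\eta$ cover $\{\min p_i\geq\eta+\rho\}$. Comparing volumes gives
\[
 \frac{|\Delta^*|}{|\Delta\cap\Z^n|} \ \geq \ \Big(\frac{1-(n+1)(\eta+\rho)}{1+(n+1)\rho}\Big)^n \ = \ 1-O_n(1/w).\qedhere
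\]
\end{proof}

\section{Sums of Squares on Spread Supports}\label{Sec:SOS}

The goal of this section is the following deterministic version of Theorem \ref{Thm:Main}.

\begin{thm}\label{Thm:Spread}
Let $(A_D)$ be spread and $\eps>0$. For all large $D$, every $f\in P_{A_D}$ satisfies $f+\eps f_+\in\Sigma_{A_D}$.
\end{thm}

In Section \ref{SubSec:Limits} we represent limits of bounded positive functions by measures. Since the coefficients of $f$ are arbitrary, we then have to cut its Newton polytope into cells on which they are of comparable size after scaling the variables. This is done in Section \ref{SubSec:Cells}. Each cell carries its own measure, and in Section \ref{SubSec:Proof} we show that these measures fit together.

\subsection{Limits of Positive Functions}\label{SubSec:Limits}

\begin{prop}\label{Prop:Measure}
Let $(V_D)$ be a spread sequence of sets of even points whose limit points span an $n$-dimensional polytope $C$. Let $\ell_D$ be positive on $\conv V_D$, with $\ell_D\leq K$ on $V_D$. After passing to a subsequence, there is a positive measure $\mu$ on $X$ such that
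\[
 \ell_D(\gamma_D) \ \longrightarrow \ \int_X\sigma^\kappa e^{\ip bw}\,d\mu(\sigma,w)
\]
whenever $\gamma_D/D\to b\in\Int C$ and $\gamma_D\equiv\kappa\bmod 2$. Furthermore, $\int e^{\ip bw}d\mu\leq K$ for all $b\in\Int C$.
\end{prop}

\begin{proof}
We first bound $\ell_D$. Let $\gamma_D/D\to b\in\Int C$. Write $b$ as the midpoint of two generic points $b',b''\in\Int C$. Each of them is interior to an $n$-simplex spanned by limit points. Choose even points $\gamma_D'$ with $\gamma_D'/D\to b'$. Then $\gamma_D''=2\gamma_D-\gamma_D'$ is even, and $\gamma_D''/D\to b''$. The corresponding simplices with vertices in $V_D$ have $\rho=O(1/D)$. Thus, Theorem \ref{Thm:Flatness} and \eqref{Equ:Reznick} give $0\leq\ell_D(\gamma_D'),\ell_D(\gamma_D'')\leq K$ for large $D$. A $2\times2$ minor now yields $|\ell_D(\gamma_D)|\leq K$. Since the sequence was arbitrary, for every compact $C_0\subset\Int C$ we have $|\ell_D|\leq K$ on $DC_0\cap\Z^n$ for all large $D$.

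Next we prove equicontinuity. All estimates are local in $\Int C$. If $\gamma$ and $e$ are even, then positivity gives $2\ell_D(\gamma)\leq\ell_D(\gamma-e)+\ell_D(\gamma+e)$. So on the even points of a line in a coordinate direction, $\ell_D$ is a bounded convex sequence, which extends a constant times $D$ steps to both sides. Its increments are therefore $O(1/D)$. Hence
\[
 |\ell_D(\gamma)-\ell_D(\gamma')| \ = \ O(|\gamma-\gamma'|/D)\qquad\text{for even }\gamma,\gamma'.
\]
Write $\ell_D(\beta+\beta')=\ip{u_\beta}{u_{\beta'}}$ with vectors $u_\beta$. If $\beta\equiv\beta'\bmod2$, then $\beta+\beta'$ is even, and so
\[
 |u_\beta-u_{\beta'}|^2 \ = \ \ell_D(2\beta)+\ell_D(2\beta')-2\ell_D(\beta+\beta') \ = \ O(|\beta-\beta'|/D).
\]
Given nearby points $\gamma\equiv\gamma'\bmod2$, put $\beta''=\lfloor\gamma/2\rfloor$. Then
\[
 |\ell_D(\gamma)-\ell_D(\gamma')| \ = \ |\ip{u_{\gamma-\beta''}-u_{\gamma'-\beta''}}{u_{\beta''}}| \ = \ O\big((|\gamma-\gamma'|/D)^{1/2}\big).
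\]
By the Arzel\`a--Ascoli argument there are a subsequence and continuous functions $\varphi_\kappa$ on $\Int C$, for $\kappa\in(\Z/2)^n$, such that $\ell_D(\gamma_D)\to\varphi_\kappa(b)$ for all sequences as in the statement. They satisfy $|\varphi_\kappa|\leq K$.

For $\sigma\in\{\pm1\}^n$ put $\psi_\sigma=2^{-n}\sum_\kappa\sigma^\kappa\varphi_\kappa$. Let $b_1,\dots,b_m\in\Int C$ and $r_1,\dots,r_m\in\R$. Choose lattice points $\beta_{k,\kappa}\equiv\kappa\bmod 2$ with $2\beta_{k,\kappa}/D\to b_k$. Then
\[
 0 \ \leq \ \Big|\sum_{k,\kappa}r_k\sigma^\kappa u_{\beta_{k,\kappa}}\Big|^2 \ \longrightarrow \ 4^n\sum_{k,l}r_kr_l\,\psi_\sigma\Big(\frac{b_k+b_l}2\Big).
\]
By Theorem \ref{Thm:Widder}, $\psi_\sigma$ is the Laplace transform of a positive measure, which we place on $\{\sigma\}\times\R^n$. Since $\varphi_\kappa=\sum_\sigma\sigma^\kappa\psi_\sigma$, the sum $\mu$ of these measures has the required properties.
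\end{proof}

\subsection{Cells}\label{SubSec:Cells}
Let $f_D=\sum_{i=1}^tc_i\x^{\alp(i)}$ be nonnegative polynomials on a spread sequence of supports with $t\geq n+1$. The coefficients $c_i$ depend on $D$, and we assume that they are nonzero. We pass to subsequences freely. In particular, the signs of the $c_i$ and the parities of the $\alp(i)$ are constant.

Consider the regular subdivision of the Newton polytope given by the heights $\log|c_i|$, see \cite{GKZ}. Its maximal cells correspond to the affine functions $\lam_k$ with $\lam_k(\alp(i))\geq\log|c_i|$ for all $i$, where equality holds for at least $n+1$ indices. We may assume that the sets of indices with equality do not depend on $D$, and that all limits
\[
 c_{k,i} \ = \ \lim_{D\to\infty}c_i\,e^{-\lam_k(\alp(i))} \ \in \ [-1,1]
\]
exist. Put $I_k=\{i:c_{k,i}\neq0\}$. If several $k$ give the same set $I_k$, then we keep only one of them. The polytopes $C_k=\conv\{a(i):i\in I_k\}$ are $n$-dimensional and cover $\conv\{a(1),\dots,a(t)\}$. We call them the \emph{cells}.

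\begin{lemma}\label{Lem:Cells}
If $\gamma_D/D\to b\in\Int C_k$ and $l\neq k$, then $\lam_l(\gamma_D)-\lam_k(\gamma_D)\to+\infty$. In particular, the cells have disjoint interiors.
\end{lemma}

\begin{proof}
Consider the affine functions $z\mapsto(\lam_l-\lam_k)(Dz)$. Their norms tend to infinity, since $I_k\neq I_l$. They are bounded below at the points $\alp(i)/D$ with $i\in I_k$. After division by the norms, every accumulation point is thus a nonzero affine function which is nonnegative on $C_k$. Such a function is positive at $b$.
\end{proof}

The exponential sum
\[
 F_k(\sigma,w) \ = \ \sum_{i\in I_k}c_{k,i}\,\sigma^{\alp(i)}e^{\ip{a(i)}w}
\]
is nonnegative on $X$, because each of its values is a limit of positive multiples of values of $f_D$. Let $V_k\subseteq I_k$ index the vertices of $C_k$, and let $V=\bigcup_kV_k$. Letting $w$ tend to infinity in a direction exposing a vertex, we see that $\alp(i)$ is even and $c_i>0$ for all $i\in V$.

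By general position, a point $a(i)\in C_k$ is a vertex or an interior point of $C_k$. Together with Lemma \ref{Lem:Cells}, this shows that $I_k\setminus V_k$ is disjoint from $V$. It also shows that for $i\notin V$ the point $a(i)$ lies in exactly one cell, and in its interior.

\subsection{Proof of the Main Theorem}\label{SubSec:Proof}

\begin{proof}[Proof of Theorem \ref{Thm:Spread}]
Assume that there are counterexamples $f=f_D$ for infinitely many $D$. After passing to a subsequence and shrinking the supports, all coefficients are nonzero. If at most $n+1$ terms remain, then all exponents are vertices and $f=f_+$, which is no counterexample. So we are in the situation of Section \ref{SubSec:Cells}.

There are positive functions $\ell=\ell_D$ on the Newton polytopes with
\begin{equation}\label{Equ:Separation}
 \ell(f)+\eps\,\ell(f_+) \ < \ 0.
\end{equation}
Adding a small constant to $\ell$ and rescaling, we achieve $\sum_{i\in V}c_i\ell(\alp(i))=1$. We may assume that the summands converge, say to numbers $s_i\geq0$. The positive functions $e^{\lam_k}\ell$ are bounded at the points $\alp(i)$ with $i\in V_k$. Proposition \ref{Prop:Measure} provides a limit measure $\mu_k$ for each of them. Write $M_k(b)=\int e^{\ip bw}d\mu_k$. This function is bounded and continuous on $\Int C_k$.

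A vertex may belong to several cells. The key point is that these cells have to share its weight:
\begin{equation}\label{Equ:Sharing}
 \sum_{k:\,i\in V_k}c_{k,i}\,M_k(a(i)) \ \leq \ s_i\qquad\text{for all } i\in V.
\end{equation}
To prove this, fix $i$ and let $k$ range over the cells with $i\in V_k$. Choose points $b_k\in\Int C_k$ such that every midpoint $\frac12(b_k+b_l)$ is interior to some cell. Such tuples are dense. Choose lattice points $\beta_k\equiv\alp(i)/2\bmod2$ with $2\beta_k/D\to b_k$, and set
\[
 q \ = \ \sqrt{c_i}\,\x^{\alp(i)/2}-\sum_kr_k\x^{\beta_k},\qquad r_k=\sqrt{c_{k,i}}\;e^{\lam_k(2\beta_k)/2}.
\]
All exponents of $q^2$ are even. Since $\lam_k$ is affine, we have
\[
 r_k^2\,\ell(2\beta_k)\to c_{k,i}M_k(b_k),\qquad
 \sqrt{c_i}\,r_k\,\ell\Big(\frac{\alp(i)}2+\beta_k\Big)\to c_{k,i}M_k\Big(\frac{a(i)+b_k}2\Big).
\]
For $k\neq l$, let $C_m$ be the cell containing $\frac12(b_k+b_l)$. Up to a constant factor, $r_kr_l\,\ell(\beta_k+\beta_l)$ equals
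\[
 (e^{\lam_m}\ell)(\beta_k+\beta_l)\cdot\exp\Big(\tfrac12(\lam_k-\lam_m)(2\beta_k)+\tfrac12(\lam_l-\lam_m)(2\beta_l)\Big).
\]
The first factor is bounded. By Lemma \ref{Lem:Cells}, each summand in the exponent is zero or tends to $-\infty$, and at least one of them tends to $-\infty$. So these mixed terms vanish in the limit, and $\ell(q^2)\geq0$ yields
\[
 s_i \ \geq \ \sum_kc_{k,i}\Big(2M_k\Big(\frac{a(i)+b_k}2\Big)-M_k(b_k)\Big).
\]
By continuity this holds for all $b_k\in\Int C_k$. Let each $b_k$ tend to $a(i)$ along a segment. Along it, the integrand of $M_k$ increases on one half-space and decreases on the complement. Hence $M_k$ tends to $M_k(a(i))$, which is finite since $M_k$ is bounded. This proves \eqref{Equ:Sharing}.

If $i\notin V$ and $a(i)\in\Int C_k$, then $c_i\ell(\alp(i))$ tends to $c_{k,i}\int\sigma^{\alp(i)}e^{\ip{a(i)}w}d\mu_k$. Summing over all terms of $f$ and using \eqref{Equ:Sharing}, we find
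\[
 \lim\ell(f) \ = \ \sum_{i\in V}s_i+\sum_k\Big(\int F_k\,d\mu_k-\sum_{i\in V_k}c_{k,i}M_k(a(i))\Big) \ \geq \ 0.
\]
Since $\ell(f_+)\geq\sum_{i\in V}c_i\ell(\alp(i))=1$, this contradicts \eqref{Equ:Separation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
The first claim follows from Theorem \ref{Thm:Spread} and Section \ref{SubSec:Spread}. The span of $P_A$ is a coordinate subspace: it is spanned by the monomials whose exponents lie in the convex hull of the even points of $A$. On this subspace the map $f\mapsto f+\eps f_+$ is injective, and on each orthant it is linear with determinant at least one. If it maps $P_A$ into $\Sigma_A$, then it maps $P_A\cap\mathbb B$ into $\Sigma_A\cap(1+\eps)\mathbb B$. In that case the volume ratio is at least $(1+\eps)^{-t}$.
\end{proof}

\section{Exactness of the Sums of Squares Relaxation}\label{Sec:Exact}

In this section we remove the perturbation for polynomials with a nondegenerate zero and deduce Theorem \ref{Thm:Exact}. Afterwards we show that it cannot be removed for all polynomials.

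\subsection{Polynomials with a Zero}
Fix a spread sequence with $t\geq n+1$ and constant parities. We call $i$ a \emph{vertex index} if $a(i)$ is a vertex of the convex hull of the limit points, and we assume that $\alp(i)$ is even for these $i$. For $c\in\R^t$ put
\[
 F_c(\sigma,w)=\sum_ic_i\,\sigma^{\alp(i)}e^{\ip{a(i)}w},\qquad \mathcal P=\{c:F_c\geq0\text{ on }X\}.
\]
Every $F_c$ is invariant under the group $G=\{\sigma:\sigma^{\alp(i)}=1\text{ for all }i\}$.

\begin{lemma}\label{Lem:Limit}
\begin{enumerate}
\item Let $c_i>0$ for all vertex indices. Then there is an $R$ such that $F_c>0$ for $|w|\geq R$. The same $R$ works after small changes of $c$ and of the $a(i)$.
\item If furthermore $F_c>0$ on $X$, then $\sum c_i\x^{\alp_D(i)}$ is nonnegative for large $D$.
\item If $\ell_D$ is positive on $\conv A_D$ and $\ell_D(\alp_D(i))\to m_i\in\R$ for all $i$, then $\sum c_im_i\geq0$ for all $c\in\mathcal P$.
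\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ is not a vertex index, then $a(i)$ is an interior point. So $\ip{a(i)}w\leq\max_j\ip{a(j)}w-\eta|w|$ for some $\eta>0$, also after small changes. Thus, the vertex terms dominate for large $|w|$, which is (1). Part (2) follows by uniform convergence on $|w|\leq R$. For (3), we may add a small positive number to the vertex coefficients, so that (2) applies. Then we use Theorem \ref{Thm:Spread}, apply $\ell_D$, and let first $D\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{thm}\label{Thm:Zero}
Let $f_D=\sum c_{D,i}\x^{\alp_D(i)}$ vanish together with its gradient at $(1,\dots,1)$, and let $c_D\to c$. Assume that $c_i>0$ for all vertex indices, that $F_c>0$ outside $G\times\{0\}$, and that $F_c$ has a positive definite Hessian at the points of $G\times\{0\}$. Then $f_D$ is a sum of squares for all large $D$.
\end{thm}

The difficulty is that a separating function may be arbitrarily close to the evaluation at the zero. We magnify the difference and restore positivity by exponentiation, a device that goes back to Schoenberg \cite{Schoenberg}.

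\begin{proof}
Let $W_D=\{z\in\R^t:\sum z_i=0,\ \sum z_i\alp_D(i)=0\}$, and define $W$ in the same way from the $a(i)$. Then $c_D\in W_D$ and $c\in W$. The orthogonal complement of $W_D$ consists of the restrictions of affine functions to $A_D$.

Assume that for infinitely many $D$ there is a positive $\ell_D$ with $\ell_D(f_D)<0$. Then $\ell_D$ is not affine on $A_D$. So there are an affine function $\lam_D$ and a number $E_D>0$ such that
\[
 \varphi_D \ = \ (\ell_D-\lam_D)/E_D
\]
restricts on $A_D$ to a unit vector of $W_D$. Along a subsequence these vectors converge to a unit vector $\varphi\in W$. Since $\varphi_D(f_D)=\ell_D(f_D)/E_D<0$, we have $\ip c\varphi\leq0$.

By \eqref{Equ:Schur}, the function $e^{s\varphi_D}$ is positive for each $s>0$. Lemma \ref{Lem:Limit}(3) gives $\sum c'_ie^{s\varphi_i}\geq0$ for all $c'\in\mathcal P$. If $c'\in W$, then this sum vanishes at $s=0$. Differentiating there, we obtain
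\begin{equation}\label{Equ:Derivative}
 \ip{c'}\varphi \ \geq \ 0\qquad\text{for all } c'\in\mathcal P\cap W.
\end{equation}
But $c'=c-\eta\varphi$ lies in $\mathcal P\cap W$ for small $\eta>0$. Indeed, near $G\times\{0\}$ we have $F_\varphi=O(|w|^2)$, while the Hessian of $F_c$ is positive definite. For large $|w|$ we use Lemma \ref{Lem:Limit}(1), and on the remaining compact set $F_c$ is positive. Since $\ip{c'}\varphi\leq-\eta$, this contradicts \eqref{Equ:Derivative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Exact}]
Put $\alp(0)=a(0)=0$, and fix a realization of \eqref{Equ:Coupling} for which $a(0),\dots,a(t)$ are in general position. It suffices to show that for Lebesgue almost every $c\in\R^t$, the polynomial $f=\sum_{i=1}^tc_i\x^{\alp_D(i)}$ satisfies $f^*_{sos}=f^*$ for all large $D$. We may assume that all $c_i$ are nonzero.

If a nonzero vertex of $\conv\{a(0),\dots,a(t)\}$ belongs to a term which is not a monomial square, then $f^*=f^*_{sos}=-\infty$ for large $D$. We exclude this case. If $t\leq n$, then $f=f_+$ and both values are zero. So let $t\geq n+1$, and define $F_c$ and $\mathcal P$ from $a(1),\dots,a(t)$. The boundary of the convex set $\mathcal P$ is a null set, so two cases remain.

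Let $c\in\Int\mathcal P$. Then the terms at the vertex indices are monomial squares. Divide the coefficients of all monomial squares by $1+\eps$. For small $\eps$ the new vector $c'$ is still interior, so $F_{c'}>0$. By Lemma \ref{Lem:Limit}(2), the corresponding polynomial $g$ is nonnegative for large $D$. By Theorem \ref{Thm:Spread}, $f=g+\eps g_+$ is a sum of squares. As $f(0)=0$, we get $f^*_{sos}=f^*=0$.

Let $c\notin\mathcal P$, and choose $r>0$ with $\inf F_c<-r$. We apply Lemma \ref{Lem:Limit}(1) to $r+F_c$, on the support with the origin added. It shows that the set $\{F_c\leq-r\}$ is bounded, uniformly under small changes of the $a(i)$. So $F_c$ attains its minimum $m(c)<0$. The function $m$ is concave and hence differentiable almost everywhere. At a point of differentiability, the vector $(\sigma^{\alp(i)}e^{\ip{a(i)}w})_i$ equals the gradient of $m$ for every minimizer $(\sigma,w)$. Thus, the minimizer $(\sigma^*,w^*)$ is unique up to $G$. Moreover, for each $\sigma$ the map $(w,c)\mapsto\nabla_wF_c(\sigma,w)$ is a submersion, because the $a(i)$ span $\R^n$. By Sard's theorem, all critical points of $F_c$ are nondegenerate for almost every $c$.

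For such $c$ and large $D$, it follows that $f$ has a global minimizer $\mathbf z_D$ with coordinates $\sigma_j^*e^{w_{D,j}/D}$, where $w_D\to w^*$. Also, $f^*\to m(c)<0$. The polynomials $f(z_{D,1}x_1,\dots,z_{D,n}x_n)-f^*$ satisfy the hypotheses of Theorem \ref{Thm:Zero}. Hence $f-f^*$ is a sum of squares for large $D$.
\end{proof}

\subsection{The Perturbation Is Necessary}
We use the classical obstruction that the lowest order Taylor form of a sum of squares at a point is again a sum of squares.

\begin{prop}\label{Prop:Necessary}
Let $n\geq3$. For a random support $A$ with $t$ terms,
\[
 \lim_{t\to\infty}\ \liminf_{D\to\infty}\ \operatorname{Prob}(P_A\neq\Sigma_A) \ = \ 1.
\]
\end{prop}

\begin{proof}
By \cite{Hilbert} and the closedness of the cone of sums of squares, there is a positive definite sextic form $h$ in $n$ variables which is not a sum of squares. Choose a simplex with vertices $v_0,\dots,v_n$ and barycenter $0$ which contains $\{0,\dots,6\}^n$ in its interior. The exponential sum
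\[
 F(w) \ = \ h(e^{w_1}-1,\dots,e^{w_n}-1)+\Big(\sum_{j=0}^ne^{\ip{v_j}w}-n-1\Big)^4
\]
is positive for $w\neq0$ and equals $h(w)+O(|w|^7)$. All its terms on the boundary of its Newton polytope have positive coefficients. Let $E$ consist of the exponents of $F$ and the points of $\{0,\dots,6\}^n$. Exponential sums supported on $E$ realize every Taylor polynomial of degree six at $0$. These properties survive a dilation and a translation of $E$, up to a positive factor in $h$. So we may assume $E\subset(0,2)^n$.

Therefore, every configuration close to $E$ supports an exponential sum $h(w)+O(|w|^7)$ with coefficients close to those of $F$. It is nonnegative: near $0$ since $h$ is definite, near infinity as in Lemma \ref{Lem:Limit}(1), and in between by compactness. Suppose that $A$ contains even points $\alp$ such that the points $\alp/D$ form such a configuration. Then we obtain an $f\in P_A$ whose lowest order form at $(1,\dots,1)$ is $D^6h$, so $f\notin\Sigma_A$. The probability of this event has a limit as $D\to\infty$, and this limit tends to one as $t\to\infty$.
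\end{proof}

\section{The Probability of an \texorpdfstring{$H$}{H}-Simplex}\label{Sec:Probability}

A lattice simplex $S$ is \emph{$2$-normal} if every lattice point of $2S$ is a sum of two lattice points of $S$. By definition, this holds if $2S$ is an $H$-simplex, and also if $S$ is normal. We show that a typical $2$-normal simplex has no small face of codimension at least two. The \emph{normalized volume} of a lattice $j$-simplex is $j!$ times its volume with respect to the lattice in its affine span.

\begin{lemma}\label{Lem:Pyramid}
Let $\Phi\subset\R^{n-1}$ be a lattice $(n-1)$-simplex. Assume that it has a face $F\ni0$ which spans $\R^j\times0$, where $1\leq j\leq n-2$, has $0$ as a vertex, and has normalized volume less than $j!$. Then the proportion of $a\in\{0,\dots,m-1\}^{n-1}$ for which $S=\conv(\Phi\times\{0\},(a,m))$ is $2$-normal tends to zero as $m\to\infty$.
\end{lemma}

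\begin{proof}
Call $\theta\in\R^{n-1}$ \emph{obstructed} if there are an integer $k\geq1$ and $p\in\Z^{n-1}$ such that $p-k\theta\in\Int(2\Phi)$, but there is no decomposition
\begin{equation}\label{Equ:Decomposition}
 p=p'+p'',\qquad p'-i\theta\in\Phi,\qquad p''-(k-i)\theta\in\Phi
\end{equation}
with lattice points $p',p''$ and an integer $0\leq i\leq k$. For fixed $k$ and $p$ this is an open condition on $\theta$. For $\theta=a/m$, the slice of $S$ at height $i$ is contained in $\Phi+i\theta$, and the slice of $2S$ at height $k$ is $(2-k/m)\Phi+k\theta$. Hence, if $a/m$ lies in a fixed compact set of obstructed points and $m$ is large, then $S$ is not $2$-normal. Since the points $a/m$ equidistribute in the unit cube, it suffices to show that almost every $\theta$ is obstructed.

As $\vol F<1$, the closed set $F+\Z^j$ is not all of $\R^j$. It does not contain $2F$. Otherwise $lF=(l-2)F+2F\subseteq(l-1)F+\Z^j$ for all $l\geq2$, and $F+\Z^j$ would contain arbitrarily large balls. So there is a closed ball
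\[
 B \ \subset \ \Int(2F)\setminus(F+\Z^j)\qquad\text{in }\R^j.
\]

Let $\Gamma$ be the cone spanned by the vertices of $\Phi$ outside $F$. For $u\in\Gamma$ let $s(u)$ be the sum of its coefficients with respect to these vertices. Every point of $\Phi$ is uniquely of the form $y+u$ with $y\in F$ and $u\in\Gamma$. Let $\pi$ be the projection to the last $n-1-j$ coordinates, and put
\[
 E_k=\{u\in\Gamma:\pi(u+k\theta)\in\Z^{n-1-j}\}.
\]
For $k\geq1$ let $u_k$ minimize $s$ on $E_k$. These data depend only on $\pi(\theta)$. For almost every $\pi(\theta)$, all $u_k$ lie in the relative interior of $\Gamma$, and the multiples of $\pi(\theta)$ are dense modulo $\Z^{n-1-j}$. Then $s(u_k)>0$ and $\inf s(u_k)=0$. So there are infinitely many \emph{records}, i.e., indices $k$ with $s(u_k)<s(u_i)$ for $1\leq i<k$, and $u_k\to0$ along them.

Let $\theta'$ consist of the first $j$ coordinates of $\theta$. By Weyl's theorem \cite{Weyl}, the multiples of almost every $\theta'$ along a given increasing sequence of integers are equidistributed modulo $\Z^j$. We apply this to the records. Thus, for almost every $\theta$ there are arbitrarily large records $k$ and lattice points $p$ with
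\[
 p-k\theta \ = \ y+u_k,\qquad y\in B.
\]
Take $k$ so large that $y+u_k\in\Int(2\Phi)$ and that $s(u_k)<s(u)$ for all $u\in E_0\setminus\{0\}$.

Suppose that \eqref{Equ:Decomposition} holds, and write the two points of $\Phi$ as $y'+u'$ and $y''+u''$. Then $u'\in E_i$, $u''\in E_{k-i}$ and $u'+u''=u_k$. Since $k$ is a record, we have $i\in\{0,k\}$, say $i=0$. Our choice of $k$ forces $u'=0$. Hence $y'=p'\in\Z^j$, and $y=y'+y''\in F+\Z^j$. This contradicts $y\in B$, so $\theta$ is obstructed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Probability}]
With probability tending to $n^{-n^2}$, the simplex $S$ is $n$-dimensional and all $v_i$ are divisible by $n$. Then $2S$ is an $H$-simplex by \cite[Corollary 5.12]{IdW}, and $S$ is normal by \cite{BGT}. This is the lower bound.

For the upper bound we estimate the probability that $S$ is $2$-normal. Counting Hermite normal forms gives the well-known identity
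\begin{equation}\label{Equ:Zeta}
 \sum_{L\subseteq\Z^j}[\Z^j:L]^{-s} \ = \ \zeta(s)\zeta(s-1)\cdots\zeta(s-j+1)\qquad(s>j),
\end{equation}
where $L$ runs over the sublattices of finite index. For $s=j+1$ its value is less than $3$.

Fix $1\leq j\leq n-2$ and let $N$ be the normalized volume of $\conv\{0,v_1,\dots,v_j\}$. We claim that $N$ is bounded in probability, and that
\begin{equation}\label{Equ:SmallFace}
 \operatorname{Prob}(S\text{ is $2$-normal and }N<j!) \ \longrightarrow \ 0.
\end{equation}
Let $M$ be the matrix with columns $v_i$. The limiting probability of $|\det M|<\eta D^n$ tends to zero with $\eta$. So we may fix $\eta>0$ and assume $|\det M|\geq\eta D^n$. Left multiplication by $GL_n(\Z)$ changes neither $N$ nor $2$-normality. It brings $M$ into the upper triangular Hermite normal form
\[
 \begin{pmatrix}H&a\\0&m\end{pmatrix},\qquad a\in\{0,\dots,m-1\}^{n-1},\qquad m\det H\leq n!\,D^n.
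\]
If $M$ and $M'$ have the same normal form, then $M'M^{-1}$ is an integer matrix with entries $O_n(1/\eta)$. So each normal form has probability $O_{n,\eta}(D^{-n^2})$. A given $H$ occurs in at most $(n!\,D^n/\det H)^n$ normal forms, and $\sum_H(\det H)^{-n}$ converges by \eqref{Equ:Zeta}. Hence $\det H$ is bounded in probability, and so is its divisor $N$. This reduces \eqref{Equ:SmallFace} to finitely many $H$. For each of them with $N<j!$, Lemma \ref{Lem:Pyramid} shows that only $o(D^{n^2})$ pairs $(a,m)$ give a $2$-normal simplex. This proves the claim.

The number $N$ is the index in $\Z^j$ of the lattice spanned by the $n$ rows of $(v_1,\dots,v_j)$. These rows all lie in a given sublattice $L$ with limiting probability $[\Z^j:L]^{-n}$. Since $N$ is bounded in probability, \eqref{Equ:Zeta} yields
\[
 \limsup\operatorname{Prob}(N\geq j!) \ \leq \ q_j:=\sum_{[\Z^j:L]\geq j!}[\Z^j:L]^{-n} \ \leq \ 3\,(j!)^{-(n-j-1)}.
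\]
Choose $\lfloor n/j\rfloor$ disjoint blocks of $j$ vectors among the $v_i$. By symmetry, \eqref{Equ:SmallFace} applies to each block, and the blocks are independent. Therefore
\[
 \limsup\operatorname{Prob}(S\text{ is $2$-normal}) \ \leq \ q_j^{\lfloor n/j\rfloor}.
\]
For $j=2$ and $n\geq4$ this is at most $(\zeta(4)\zeta(3)-1)^2<1/10$. For large $n$ take $j=\lfloor n/\log n\rfloor$. Using $j!\geq(j/e)^j$, the logarithm of the bound is at most
\[
 -(n-j)(n-j-1)\log(j/e)+O(\log n) \ = \ -n^2\big(\log n-\log\log n-O(1)\big).
\]
The remaining $n$ are covered by enlarging $C$.
\end{proof}

\section{Outlook}\label{Sec:Outlook}

On typical sparse supports of large degree, sums of squares certify almost every nonnegative polynomial. They do so at a high price, since the Gram matrices have order $D^n$. So in this regime the advantage of the circuit certificates of \cite{IdW} lies in their size.

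Several questions remain open. The proofs of Theorems \ref{Thm:Main} and \ref{Thm:Exact} use compactness and give no rate, in contrast to Theorem \ref{Thm:Flatness}. How fast may $t$ and $n$ grow with $D$? For $t\leq n+2$, Theorem \ref{Thm:Flatness} and \cite[Theorem 5.2]{IdW} show that $P_A=\Sigma_A$ for almost all supports, while Proposition \ref{Prop:Necessary} excludes this for $n\geq3$ and large $t$. It would be interesting to locate the threshold. Finally, Theorem \ref{Thm:Probability} does not treat $n=3$. We also do not know whether the factor $\log n$ in its upper bound can be removed.

\end{document}
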